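\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\uhr{\upharpoonright}

\title[Random upper bounds in the $K$- and $C$-degrees]{There is always a computably random strict upper bound, but not always a 1-random $C$-upper bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 03D32; Secondary 03D30, 68Q30}
\keywords{algorithmic randomness, Kolmogorov complexity, $K$-degree, $C$-degree, computable randomness}

\begin{document}

\begin{abstract}
Liu proved that neither the $K$-degrees nor the $C$-degrees have a maximal element. We ask how random a strict upper bound can be. We show that every real lies strictly below a computably random real in both orderings, and that every countable partial order is realized by such upper bounds. For plain complexity, computable randomness cannot be raised to Martin-L\"of randomness: the reals with a Martin-L\"of random $C$-upper bound form a meager set. This answers the plain complexity version of a question of Miller and Nies, and strengthens a theorem of Barmpalias and Liu on $rK$-reducibility.
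\end{abstract}
\maketitle

\section{Introduction}

Let $K$ and $C$ denote prefix-free and plain Kolmogorov complexity. A real $x\in2^\omega$ is Martin-L\"of random, or \emph{1-random}, exactly when $K(x\uhr n)\geq n-O(1)$. The weaker notion of \emph{computable randomness} asks that every computable martingale be bounded along $x$. See \cite{DH10} for background.

Initial segment complexity also serves to compare reals. Following Downey, Hirschfeldt and LaForte \cite{DHL04}, put
\begin{align*}
x\leq_K y&\iff K(x\uhr n)\leq K(y\uhr n)+O(1),\\
x\leq_C y&\iff C(x\uhr n)\leq C(y\uhr n)+O(1),\\
x\leq_{rK} y&\iff K(x\uhr n\mid y\uhr n)=O(1).
\end{align*}
The third relation implies the other two. Miller and Nies asked whether there is a maximal $K$-degree, and whether every real has a 1-random $K$-upper bound \cite[Questions 9.7 and 9.8]{MN06}.

Liu \cite{Liu} settled the first question: there is no maximal $K$-degree and no maximal $C$-degree. For a nonrandom real, that theorem does not guarantee any randomness of the upper bound. Zhao \cite{Zhao} then showed that every real has a Kurtz random $K$-upper bound, and also one of effective Hausdorff dimension one. In the other direction, Barmpalias and Liu \cite{BL} found a real with no 1-random $rK$-upper bound. Embeddings into these degree structures were given by Merkle and Stephan \cite{MS07} and by Wang \cite{Wang}, though not above a prescribed degree.

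Say that $y$ \emph{exceeds} $x$ if
\[
\limsup_n\frac{K(y\uhr n)-K(x\uhr n)}{\log n}\geq1
\quad\text{and}\quad
\limsup_n\frac{C(y\uhr n)-C(x\uhr n)}{\log n}\geq1 .
\]
If $x\leq_{rK}y$ and $y$ exceeds $x$, then $x<_Ky$ and $x<_Cy$. Our first result contains both of Liu's nonmaximality theorems, and raises Zhao's Kurtz randomness to computable randomness.

\begin{theorem}\label{th:above}
For every real $x$ and every countable partial order $(P,\leq_P)$ there are computably random reals $y_a$, $a\in P$, such that for all $a,b\in P$:
\begin{enumerate}
\item $x\leq_{rK}y_a$, and $y_a$ exceeds $x$;
\item if $a\leq_Pb$ then $y_a\leq_{rK}y_b$, and otherwise $y_a$ exceeds $y_b$.
\end{enumerate}
So $P$ embeds strictly above $x$ in the $K$-, $C$- and $rK$-degrees simultaneously.
\end{theorem}

For 1-random reals, Liu gave a finite list of functionals, one of which raises the $K$-degree. A single functional is enough.

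\begin{theorem}\label{th:uniform}
There is a total Turing functional $\Psi$ such that, for every 1-random $x$, we have $x\leq_{rK}\Psi(x)$ and $\Psi(x)$ exceeds $x$. Moreover, if $x$ is 1-random relative to an oracle, then the reals $y_a$ in Theorem \ref{th:above} can be taken truth-table equivalent to $x$ and 1-random relative to that oracle.
\end{theorem}

The constant $1$ in the definition of ``exceeds'' is optimal. Indeed, if $x$ is 1-random then $C(x\uhr n)\geq n-K(n)-O(1)$ \cite{MY08}, so both numerators are at most $K(n)+O(1)\leq(1+o(1))\log n$.

Our last result shows that Theorem \ref{th:above} fails for 1-randomness, even if one asks only for a single $C$-upper bound.

\begin{theorem}\label{th:norandom}
The set of reals $x$ such that $x\leq_Cy$ for some 1-random $y$ is meager. Some $x\leq_T\emptyset'$ lies outside this set.
\end{theorem}

This answers the plain complexity version of \cite[Question 9.8]{MN06} negatively, and implies the result of Barmpalias and Liu quoted above. We do not settle the original question for $K$. Our proof uses that $\{\sigma:C(\sigma)<\ell\}$ is uniformly c.e., and no such enumeration is available for the corresponding sets $\{\sigma:K(\sigma)<\ell+K(\ell)\}$.

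\medskip
\noindent\textbf{Intuition.}
If $x$ is not computably random, a martingale compresses it by an unbounded number of bits, and a decoder can see when the savings occur. We spend them on defeating all computable martingales. Then we apply Liu's block permutation on various sets of blocks.

For Theorem \ref{th:norandom}, think of $y\uhr n$ as a code for the source $x\uhr n$. Under $\leq_{rK}$ each code has boundedly many sources, and the argument of \cite{BL} rests on this. The relation $\leq_C$ gives no such bound. However, if we make a code simple then its sources must become simple, and simple strings are scarce. By making randomly chosen codes simple we recover a bound on average.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec:frame} outlines the proofs. Section \ref{sec:construct} gives the constructions and derives the theorems from three propositions, which are proved in Sections \ref{sec:gap}--\ref{sec:game}.

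\medskip
\noindent\textbf{Notation.}
Logarithms have base $2$, and $t^+=\max(t,0)$. The uniform measure is $\mu$, and $[D]$ is the open set generated by a set $D$ of strings. The \emph{weight} of $D$ is $\sum_{\tau\in D}2^{-|\tau|}$. A \emph{savings martingale} is a computable martingale $S$ with positive rational values such that $S(\emptyset)=1$ and $S(\tau)\geq S(\sigma)/2$ whenever $\sigma\preceq\tau$. By the usual savings trick \cite{DH10}, if $x$ is not computably random then some savings martingale is unbounded along $x$.

\section{Proof of main results}

\subsection{Framework and observation.}\label{sec:frame}

Call $z$ \emph{large} if $\limsup_n(K(z\uhr n)-n)>-\infty$. Every 1-random real is large, and largeness is closed upward under $\leq_K$. To prove Theorem \ref{th:above} we first move from $x$ up to a large computably random real $z$. Above $z$ we find reals $f_A(z)$, indexed by computable sets $A$, which increase with $A$.

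For Theorem \ref{th:norandom} we use a game in which Alice makes codes simple or nonrandom, and Bob makes sources simple. The shape of Alice's strategy is due to Barmpalias and Liu \cite{BL}: once a region of codes has been used, it has less capacity for fresh sources, so by induction Bob can be driven out of it. The new work is to give ``capacity'' a meaning. One family of simple codes is chosen after Bob's coding has been seen, and forces a part of that coding to be \emph{tame} (Lemma \ref{lem:tame}). Another is chosen in advance, and bounds the total size of the tame codings that he ever uses (Lemma \ref{lem:volume}). A compactness argument allows the play to be transfinite (Lemma \ref{lem:safe}).

\subsection{Construction of $f_A$ and of the game.}\label{sec:construct}

We use Liu's permutation \cite{Liu}. For $u,v\in2^m$, read as binary numerals with arithmetic modulo $2^m$, let
\[
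g_m(u,v)=\begin{cases}(v,0^m)&\text{if }u=0^m,\\(u+1,v+1)&\text{if }v<u,\\(u,v)&\text{if }0<u\leq v.\end{cases}
\]
Its inverse sends $(u,v)$ to $(0^m,u)$ if $v=0^m$, to $(u,v)$ if $0<u\leq v$, and to $(u-1,v-1)$ otherwise. A prefix of a numeral $w$ leaves two possibilities for the prefix of $w-1$ of that length. Hence a prefix of $g_m(u,v)$ leaves at most four possibilities for the prefix of $(u,v)$ of that length.

For $i\geq1$ put $m_i=1+\lfloor\log i-\sqrt{\log i}\rfloor$. Write a real as $z=z_1z_2\cdots$, where $z_i=u_iv_i$ and $|u_i|=|v_i|=m_i$. Let $z_{\leq i}=z_1\cdots z_i$ and $z_{<i}=z_1\cdots z_{i-1}$. For a computable set $A$, obtain $f_A(z)$ by applying $g_{m_i}$ to $z_i$ for each $i\in A$. Thus $f_\emptyset(z)=z$.

\begin{claim}\label{cl:f}
If $A\subseteq A'$ are computable, then $f_A(z)\leq_{rK}f_{A'}(z)$ and $f_A(z)\equiv_{tt}z$. The map $f_A$ preserves computable randomness, and 1-randomness relative to any oracle.
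\end{claim}
\begin{proof}
From $f_{A'}(z)\uhr n$ we compute the complete blocks of $f_A(z)\uhr n$, and at most four candidates for the incomplete one. The map $f_A$ is a computable measure-preserving homeomorphism, which gives everything else except computable randomness. Suppose a savings martingale $S$ is unbounded along $f_A(z)$. Define $S'(\sigma)=S(f_A(\sigma))$ when $\sigma$ ends at a block boundary, and by averaging elsewhere. Then $S'$ is a computable martingale unbounded along $z$.
\end{proof}

\begin{proposition}\label{pr:gap}
Let $z$ be large and let $A,A'$ be computable. If $A\setminus A'$ contains an infinite arithmetic progression, then $f_A(z)$ exceeds $f_{A'}(z)$.
\end{proposition}

\begin{proposition}\label{pr:cr}
Every real is $rK$-reducible to a computably random real.
\end{proposition}

We turn to the game. Its parameters are a string $\sigma_0$, an integer $c\geq1$ and a rational $\varepsilon>0$. A \emph{position} consists of:
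\begin{itemize}
\item a set of used indices $t\in\omega$ and, for each of them, a \emph{test} $(T_{t,\ell})_{\ell\in\omega}$, that is, a sequence of sets of strings with $|T_{t,\ell}|\leq2^\ell$;
\item sets of strings $B_{t,\ell}$ with $|B_{t,\ell}|\leq c2^{t+\ell}$, for all $t,\ell\in\omega$;
\item a set $D$ of \emph{deleted} strings, and a \emph{budget} $b\geq0$.
\end{itemize}
A pair of reals $(x,y)$ \emph{passes} test $t$ if
\[
y\uhr n\in T_{t,\ell}\ \Longrightarrow\ x\uhr n\in B_{t,\ell}\qquad\text{for all }n,\ell.
\]
It is \emph{valid} if it passes all tests played and $y\notin[D]$. The valid pairs form a closed set. The position is \emph{covering} if for every $x\in[\sigma_0]$ some pair $(x,y)$ is valid.

Initially all sets are empty and $b=\varepsilon$. In a move, Alice either plays one test with an unused index, or adds to $D$ a set of weight at most $b$ and subtracts that weight from $b$. Bob must answer by enlarging the sets $B_{t,\ell}$ so that the position is covering. Alice wins if he cannot. Note that a pair which has passed a test continues to pass it.

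In the game \emph{of size} $k\geq|\sigma_0|$, the numbers $t,\ell$ and the lengths of all strings are at most $k$, and each deletion must enlarge $D$. This is a finite game.

\begin{proposition}\label{pr:game}
For all $\sigma_0,c,\varepsilon$ there is $k$ such that Alice has a winning strategy in the game of size $k$.
\end{proposition}

The three theorems follow quickly from these propositions.

\begin{proof}[Proof of Theorems \ref{th:above} and \ref{th:uniform} assuming Propositions \ref{pr:gap} and \ref{pr:cr}]
We first find a large computably random $z\geq_{rK}x$. If $x$ is 1-random, let $z=x$. If $x$ is large but not 1-random, use Proposition \ref{pr:cr}. Otherwise $K(x\uhr n)\leq n+O(1)$. Barmpalias and Lewis-Pye \cite{BLP19} proved that if $g$ is computable and $K(x\uhr n)\leq g(n)$ for all $n$, then some 1-random real computes $x$ with use at most $g(n)+O(1)$. So in this case $x\leq_{rK}z$ for some 1-random $z$.

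There is a computable partial order on $\omega$ into which all countable partial orders embed \cite{Mos38}, so assume that $P$ is this order. Let
\[
R_b=\{i:i\equiv2^b\ (\mathrm{mod}\ 2^{b+1})\},\qquad A_a=\bigcup_{b\leq_Pa}R_b,\qquad y_a=f_{A_a}(z).
\]
The $R_b$ are pairwise disjoint and each $A_a$ is computable. If $a\leq_Pb$ then $A_a\subseteq A_b$, and otherwise $R_a\subseteq A_a\setminus A_b$. Claim \ref{cl:f} and Proposition \ref{pr:gap} give item (2) and the required randomness. They also show that $z\leq_{rK}y_a$ and that $y_a$ exceeds $z$, which gives item (1). For Theorem \ref{th:uniform} take $\Psi=f_\omega$, and recall that $z=x$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:norandom} assuming Proposition \ref{pr:game}]
Let $G_e$ be the set of $x$ for which there is $y$ with
\begin{equation}\label{eq:witness}
K(y\uhr n)\geq n-e\quad\text{and}\quad C(x\uhr n)\leq C(y\uhr n)+e\qquad\text{for all }n.
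\end{equation}
By compactness $G_e$ is closed. We show that it has empty interior.

Suppose $[\sigma_0]\subseteq G_e$. Given $q\geq1$, find by exhaustive search a size $k$ and a winning strategy for Alice with $c=2^q$ and $\varepsilon=2^{-q}$. Run this strategy against the following Bob. After each of her moves he continues to enumerate
\[
\{\sigma:|\sigma|\leq k,\ C(\sigma)<t+\ell+q\}
\]
into $B_{t,\ell}$, for all $t,\ell\leq k$, until the position is covering. These sets obey the size bounds, and the play is effective in $q$.

A string $\tau\in T_{t,\ell}$ is described by a self-delimiting code for $q$, followed by $1^t0$ and an $\ell$-bit index. So $C(\tau)\leq t+\ell+2\log q+O(1)$. Since $D$ has weight at most $2^{-q}$, the Kraft--Chaitin theorem gives $K(\tau)\leq|\tau|-q+2\log q+O(1)$ for $\tau\in D$. The constants do not depend on $q$. Hence, for large $q$, every pair satisfying \eqref{eq:witness} is valid once Bob's finite sets are fully enumerated. So Bob always finds an answer, a contradiction.

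Thus $\bigcup_eG_e$ is meager. Given a string and $e$, the oracle $\emptyset'$ can find an extension for which no string of the same length satisfies \eqref{eq:witness} up to that length; one exists by compactness. Doing this for $e=0,1,\ldots$ builds $x\leq_T\emptyset'$ outside $\bigcup_eG_e$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:gap}}\label{sec:gap}

Fix an infinite arithmetic progression $R\subseteq A\setminus A'$. Adapting Liu's term, call block $i$ \emph{rooted} if $i\in R$ and $u_i=0^{m_i}$. Put $\Delta(\sigma)=K(\sigma)-|\sigma|$.

Let $i'<i$ be consecutive rooted blocks. A prefix-free machine can read a program for $z_{\leq i'}$, and then read further bits of $z$ until it has seen the first half of a rooted block. So for some constant $c_1$,
\begin{equation}\label{eq:stop}
\Delta(z_{<i})\leq\Delta(z_{\leq i'})+m_i+c_1 .
\end{equation}
We claim that
\begin{equation}\label{eq:jump}
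K(z_{\leq i})-K(z_{<i})\geq m_i-c_1\quad\text{for infinitely many rooted }i.
\end{equation}
Suppose not. As $|z_i|=2m_i$, \eqref{eq:stop} gives $\Delta(z_{\leq i})\leq\Delta(z_{\leq i'})-1$ for all but finitely many consecutive rooted blocks $i'<i$. Let $n$ be large, and let $z\uhr n$ contain exactly $J$ complete blocks.

If at least $\log^2J$ of them are rooted, then $\Delta(z_{\leq i})\leq-\log^2J+O(1)$ for the last rooted $i\leq J$. Otherwise some interval of blocks below $J$ has no rooted block and contains $\Omega(J/\log^2J)$ members of $R$. In a uniformly random string each of these is rooted, independently, with probability $2^{-m_i}\geq2^{\sqrt{\log J}}/(2J)$. So the fraction of strings of length $|z_{\leq J}|$ with no rooted block in that interval is at most
\[
\exp\bigl(-\Omega(2^{\sqrt{\log J}}/\log^2J)\bigr)\leq2^{-\log^2J}.
\]
Describing $J$, the interval and an index, we get $\Delta(z_{\leq J})\leq-\log^2J+O(\log J)$.

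For every $\sigma\preceq z\uhr n$ we have $\Delta(z\uhr n)\leq\Delta(\sigma)+O(\log n)$. So in both cases $\Delta(z\uhr n)\leq-\log^2J+O(\log J)$, which tends to $-\infty$. This contradicts largeness and proves \eqref{eq:jump}.

Let $i$ be rooted and $n_i=|z_{<i}|+m_i$. Then
\[
f_A(z)\uhr n_i=f_A(z_{<i})\,v_i,\qquad f_{A'}(z)\uhr n_i=f_{A'}(z_{<i})\,0^{m_i}.
\]
Up to $O(1)$, these strings have the same $K$- and $C$-complexities as $z_{\leq i}$ and $z_{<i}$ respectively. Since $m_i/\log n_i\to1$, \eqref{eq:jump} gives the assertion for $K$.

For $C$ we use, as in \cite{Liu}, Solovay's formula \cite{Bau16}
\[
K(\sigma)=C(\sigma)+C(C(\sigma))+O\bigl(C(C(C(\sigma)))+1\bigr).
\]
The numbers $C(z_{\leq i})$ and $C(z_{<i})$ differ by $O(\log n_i)$, so their own complexities differ by $O(\log\log n_i)$. The error terms are also $O(\log\log n_i)$. Hence \eqref{eq:jump} holds for $C$ with a loss of $O(\log\log n_i)$, which suffices. \qed

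\subsection{Proof of Proposition \ref{pr:cr}}\label{sec:cr}

We combine interval coding, which Zhao \cite{Zhao} uses for Kurtz randomness, with the standard method of adding up the total martingales while coding which ones are total (see \cite{NST05}).

We may assume that $x$ is neither computable nor computably random. Fix a savings martingale $S$ unbounded along $x$. All intervals below are half-open with rational endpoints. Let $I(\emptyset)=[0,1)$, and split $I(\sigma)$ into a left part $I(\sigma0)$ and a right part $I(\sigma1)$ so that $|I(\sigma)|=2^{-|\sigma|}S(\sigma)$ for all $\sigma$. Choose $u$ in the closure of every $I(x\uhr n)$. As $x$ is not eventually constant, $u$ is interior to all of them. So $u$ computes $x$, and is irrational.

Let $(\varphi_e)$ list the partial computable functions from strings to nonnegative rationals. Put $b_e=1$ if $\varphi_e$ is a total martingale, and $b_e=0$ otherwise. Let $c_e=2-2^{-e}$, $a_0=1$ and $a_{e+1}=2^{e+3}a_e$. Stage $e$ starts with a string $\tau_e$, an interval $J_e\ni u$ and a rational-valued computable martingale $M_e$ such that
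\begin{equation}\label{eq:inv}
|J_e|\leq a_e2^{-|\tau_e|},\qquad M_e(\tau_e)\leq c_e-2^{-e-1}.
\end{equation}
Initially $\tau_0=\emptyset$, $J_0=[0,1)$ and $M_0=0$.

Form an interval $W(\tau_e)$ from two adjacent copies of $J_e$, numbered $0$ and $1$. Let $v$ be the point corresponding to $u$ in copy $b_e$. For $\tau\succeq\tau_e$ with $W(\tau)\neq\emptyset$, split $W(\tau)$ into $W(\tau0)$ and $W(\tau1)$ in the ratio
\[
(c_e-M_e(\tau0))^+:(c_e-M_e(\tau1))^+ .
\]
Inductively, $W(\tau)\neq\emptyset$ implies $M_e(\tau)<c_e$, so the two terms have sum at least $2(c_e-M_e(\tau))>0$. It follows that nonempty intervals satisfy
\begin{equation}\label{eq:W}
|W(\tau)|\leq2|J_e|\,2^{|\tau_e|-|\tau|}\,\frac{c_e-M_e(\tau)}{c_e-M_e(\tau_e)}\leq a_{e+1}2^{-|\tau|}.
\end{equation}

Follow the strings $\tau\succ\tau_e$ with $v\in W(\tau)$. Stop at the first one for which $W(\tau)$ lies in a single copy, and the corresponding subinterval of $J_e$ lies in some $I(\sigma)$ with $|\sigma|\leq|\tau|$ and $S(\sigma)\geq a_{e+2}$. This happens by \eqref{eq:W}, since $u$ is irrational and $S$ is unbounded along $x$. Call this string $\tau_{e+1}$ and this subinterval $J_{e+1}$. Put $M_{e+1}=M_e$ if $b_e=0$, and otherwise
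\[
M_{e+1}=M_e+\frac{2^{-e-2}}{1+\varphi_e(\tau_{e+1})}\,\varphi_e .
\]
Then \eqref{eq:inv} holds for $e+1$.

Let $y=\bigcup_e\tau_e$. The $M_e$ increase with $e$, and $M_e<2$ on the prefixes of $y$ built at stage $e$. So every total martingale $\varphi_e$ is bounded along $y$, and $y$ is computably random.

Given $y\uhr n$ we can repeat the construction up to length $n$, because each completed stage $e$ reveals $b_e$. We find the $e$ with $|\tau_e|\leq n<|\tau_{e+1}|$, and the interval $W(y\uhr n)$. By \eqref{eq:W} this gives two intervals of length at most $a_{e+1}2^{-n}$, one of which contains $u$. Also $S(x\uhr n)\geq a_{e+1}/16$: for $e=0$ because $S\geq1/2$, and for $e>0$ because the string $\sigma$ that ended stage $e-1$ is a prefix of $x\uhr n$. At most $36$ strings $\sigma\in2^n$ with $S(\sigma)\geq a_{e+1}/16$ have $I(\sigma)$ meeting one of the two intervals. We can list them, and $x\uhr n$ is among them. Hence $x\leq_{rK}y$. \qed

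\subsection{Proof of Proposition \ref{pr:game}}\label{sec:game}

Fix $\sigma_0,c,\varepsilon$. Finite games are determined, so suppose towards a contradiction that Bob has a winning strategy for every size.

\medskip
\noindent\textbf{Safe positions.}
A position of size $k$ is \emph{$k$-safe} if it is covering and Bob wins the game of size $k$ from it, with Alice to move. For any position $\pi$, obtain $\pi\uhr k$ by discarding all indices $t,\ell>k$ and all strings longer than $k$, leaving the budget unchanged. A position $\pi$ of the unrestricted game is \emph{safe} if $\pi\uhr k$ is $k$-safe for all $k\geq|\sigma_0|$. The initial position is safe.

\begin{lemma}\label{lem:safe}
\begin{enumerate}
\item A safe position is covering.
\item After any move of Alice from a safe position, Bob has an answer leading to a safe position.
\item Take a well-ordered sequence of safe positions, each extending the earlier ones. Their union, with the infimum of their budgets, is safe.
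\end{enumerate}
\end{lemma}
\begin{proof}
Lowering the budget preserves $k$-safety. Also, if $k\leq k'$ then a $k'$-safe position restricts to a $k$-safe one. Indeed, restriction preserves validity, Alice's moves of size $k$ are moves of size $k'$, and Bob can restrict his answers.

(1) For $x\in[\sigma_0]$, the sets $\{y:(x,y)\text{ is valid in }\pi\uhr k\}$ are closed, nonempty and decreasing. Any $y$ in their intersection makes $(x,y)$ valid in $\pi$.

(2) At size $k$, Alice's move amounts to at most one legal move and a lowering of the budget. So for each $k$ there is a nonempty finite set of enlargements of Bob's sets giving a $k$-safe position. These form a tree under restriction. An infinite path gives the required answer, since the size bounds hold in each of its restrictions.

(3) For each $k$ the restrictions are eventually constant, apart from the budget.
\end{proof}

\noindent\textbf{The tests.}
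Test $0$ uses the familiar device of letting a length encode a prefix (see \cite{MY08}). List all strings as $\xi_0,\xi_1,\ldots$, and let $T_{0,\ell}$ consist of the extensions of $\xi_\ell$ by $\ell$ bits.

\begin{lemma}[Mass bound]\label{lem:mass}
Let $\psi_1,\ldots,\psi_q$ be Borel functions from a Borel set $E\subseteq2^\omega$ to $2^\omega$, whose graphs pass test $0$ in some position. Then $\mu(\psi_1^{-1}(Y))\leq c\mu(Y)$ for all Borel $Y$, and
\[
\int_E|\{\psi_1(x),\ldots,\psi_q(x)\}|\,d\mu(x)\leq c .
\]
\end{lemma}
\begin{proof}
If some $\psi_a(x)$ extends $\xi_\ell$, then $x\uhr(|\xi_\ell|+\ell)\in B_{0,\ell}$. These $x$ have measure at most $c2^{-|\xi_\ell|}$, which gives the first assertion. Summing over the strings of length $n$ gives $\int_E|\{\psi_a(x)\uhr n:a\leq q\}|\,d\mu\leq c$. Let $n\to\infty$.
\end{proof}

The other tests need fast-growing parameters. For $s,i\geq1$ put
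\begin{gather*}
j_1=3,\qquad d_s=2^{12j_s},\qquad j_{s+1}=3d_s,\\
S_i=[2^i,2^{i+1}),\qquad p_i=2^{-j_{2^{i+1}}},\qquad N_i=p_i^{-4},\qquad I_i=[N_i/2,2N_i),
\end{gather*}
where $S_i$ and $I_i$ are intervals of integers. The intervals $[N_i/4,2N_i)$ are pairwise disjoint.

An \emph{edge} of level $n$ is a set $e=[\sigma]\times[\tau]$ with $|\sigma|=|\tau|=n$. We write $|e|=n$, and call $\sigma$ its \emph{source} and $\tau$ its \emph{code}. Its \emph{ancestors} are the edges containing it, itself included. The edges form a $4$-ary tree. For a finite Borel measure $\lambda$ on $2^\omega\times2^\omega$ and $n\in I_i$, let
\[
\theta_n(\lambda)=\sum_{|e|=n}\min\{2^{-n},\lambda(e)/p_i\}.
\]
Call $\lambda$ \emph{tame} if $\sup_iN_i^{-1}\sum_{n\in I_i}\theta_n(\lambda)<\infty$. Tameness is preserved by finite sums, constant multiples, and passing to smaller measures.

Let $F,Z\subseteq2^\omega$ be compact. In a given position, a \emph{certificate} for $F\times Z$ is a tame measure such that:
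\begin{itemize}
\item it is concentrated on the pairs in $F\times Z$ that pass test $1$;
\item its first marginal is at most a constant times $\mu$;
\item its second marginal is the restriction of $\mu$ to $Z$.
\end{itemize}
It remains a certificate in all later positions. For compact $Z'\subseteq Z$, it restricts to a certificate for $F\times Z'$.

\begin{lemma}[Capacity bound]\label{lem:volume}
Test $1$ can be chosen so that the following holds in every later position. If $F_1\times Z_1,\ldots,F_q\times Z_q$ are pairwise disjoint and have certificates, then $\sum_{a\leq q}\mu(Z_a)\leq2c$.
\end{lemma}
\begin{proof}
\emph{Step 1: the marks.}
We treat each $i$ separately, writing $N=N_i$ and $p=p_i$. For $\ell\in[N,2N)$ and $s\in S_i$, write $j=j_s$ and
\[
r=\ell-i-6j\in I_i .
\]
For each integer $h\in(d_s,2d_s]$ choose a \emph{list} of $2^{r-6j}$ strings of length $r+h$, called \emph{marks}. All marks are chosen uniformly and independently, and are counted with multiplicity. The $d_s$ lists for $(\ell,s)$ form a \emph{group}, with $2^{r+6j}=2^{\ell-i}$ marks. Let $T_{1,\ell}$ be the set of marks in the $2^i$ groups for $\ell$, so that $|T_{1,\ell}|\leq2^\ell$. Different lists for the same $\ell$ have different lengths $r+h$. Sets $T_{1,\ell}$ not defined in this way are empty.

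\emph{Step 2: two properties of the marks.}
Let $w_i(y)$ be the average over $\ell\in[N,2N)$ of the average of $2^{|\tau|}1_{[\tau]}(y)$ over the $2^\ell$ marks $\tau$ for $\ell$. For fixed $y$, the average over one list has mean $1$ and variance at most $2^{h+6j}\leq1/p$. Different $\ell$ are independent, so $w_i(y)$ has mean $1$ and variance at most $1/(pN)=p^3$. By Markov's inequality, with probability greater than $1/2$,
\begin{equation}\label{eq:equi}
\int|w_i-1|\,d\mu\leq p .
\end{equation}

Now fix a group. A set $H$ of edges of level $r$ is \emph{sparse} if each source and each code occurs in at most $4^j$ of them, and they have at most $2^{r+3j}$ ancestors in all. Given a sparse $H$ and a set $Q$ of strings of length $r$, call a mark $\tau$ \emph{bad} if one of the following holds:
\begin{itemize}
\item $\tau\uhr r\in Q$;
\item for some earlier mark $\tau'$ of the same list, the strings $\tau\uhr r$ and $\tau'\uhr r$ are equal, or are the codes of two edges of $H$ with the same source.
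\end{itemize}
Whatever the earlier marks are, a mark is bad with probability at most
\[
2^{-r}|Q|+2^{r-6j}(16^j+1)2^{-r}\leq2^{-r}|Q|+2^{-j}.
\]
So the number of bad marks is stochastically dominated by a binomial variable. By Hoeffding's inequality, the statement
\begin{equation}\label{eq:bad}
\text{the fraction of bad marks in the group is at most }2^{-r}|Q|+2\cdot2^{-j}
\end{equation}
fails with probability at most $\exp(-2\cdot4^{-j}2^{r+6j})\leq\exp(-16\cdot2^{r+3j})$.

A sparse $H$ is determined by its tree of ancestors, which is described by four bits per node. So there are at most $2^{5\cdot2^{r+3j}}$ pairs $(H,Q)$, and \eqref{eq:bad} fails for one of them with probability at most $2^{-r-3j}$. The sum of these bounds over all groups is less than $1/2$. We may therefore fix the marks so that \eqref{eq:equi} holds, and \eqref{eq:bad} holds for all groups, all sparse $H$ and all $Q$. This defines test $1$.

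\emph{Step 3: most marks are good.}
Let $\lambda$ be the sum of the given certificates, and write $\theta_n=\theta_n(\lambda)$. Choose $L$ so that both marginals of $\lambda$ are at most $L\mu$, and $\sum_{n\in I_i}\theta_n\leq LN_i$ for all $i$. Take $i$ so large that $2^i\geq L$ and no edge of level at least $N_i/2$ meets two of the compact sets $F_a\times Z_a$. Then
\begin{equation}\label{eq:edge}
\lambda(e)\leq2^{-|e|}\qquad\text{whenever }|e|\geq N_i/2 .
\end{equation}

Fix $s\in S_i$, and note that $j=j_s\geq i$. Call an edge $e$ \emph{heavy} if $\lambda(e)\geq2^{-|e|-j}$, \emph{light} if $\lambda(e)<2^{-|e|-j_{s+1}}$, and \emph{medium} otherwise. Let $H_{r,s}$ be the set of heavy edges of level $r$, and $Q_{r,s}$ the set of codes of medium edges of level $r$.

We show that $H_{r,s}$ is usually sparse. Each source or code occurs in at most $L2^j\leq4^j$ of its edges. For a heavy edge $e$ of positive level, let $\delta(e)$ be its distance to the nearest proper ancestor that is heavy or is the root. Let $\delta_n$ be the sum of $\delta(e)$ over the heavy edges of level $n$. Then $H_{r,s}$ has at most $P_r=1+\sum_{1\leq n\leq r}\delta_n$ ancestors. Along any path of the tree, the numbers $\delta(e)$ with $|e|<2N$ sum to at most $2N$. Integrating with respect to $\lambda$ gives
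\[
\sum_{1\leq n<2N}2^{-n-j}\delta_n\leq2NL,
\qquad\text{hence}\qquad
\sum_{r<2N}2^{-r}P_r\leq2+4NL2^j\leq5N4^j .
\]
So $H_{r,s}$ fails to be sparse for at most $5N2^{-j}$ values $r<2N$.

An edge of level $r\in I_i$ is medium for at most one $s\in S_i$, and then contributes $2^{-r}$ to $\theta_r$. So $\sum_{s\in S_i}2^{-r}|Q_{r,s}|\leq\theta_r$, and the average of $2^{-r}|Q_{r,s}|$ over the $N2^i$ groups is at most $L2^{-i}$.

In each group define the bad marks using $H_{r,s}$ and $Q_{r,s}$; if $H_{r,s}$ is not sparse, declare all its marks bad. The other marks are \emph{good}. By \eqref{eq:bad}, the fraction of bad marks, averaged over the groups, is at most $(L+7)2^{-i}$.

\emph{Step 4: counting Bob's strings.}
Fix a list, with parameters $\ell,s,h$. Let $\Lambda$ be the union of the light edges of level $r$. Since $p\leq2^{-j_{s+1}}$, each light edge $e$ contributes at least $2^{j_{s+1}}\lambda(e)$ to $\theta_r$. So $\lambda(\Lambda)\leq2^{-j_{s+1}}\theta_r$.

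Call $\sigma$ a \emph{partner} of a good mark $\tau$ if $[\sigma]\times[\tau]$ is an edge of positive $\lambda$-measure whose ancestor of level $r$ is heavy. Partners belong to $B_{1,\ell}$, because $\lambda$-almost every pair passes test $1$. By \eqref{eq:edge} and $\tau\uhr r\notin Q_{r,s}$, the mark $\tau$ has at least $2^{|\tau|}\lambda((2^\omega\times[\tau])\setminus\Lambda)$ partners. Two good marks of the list are distinct strings and have no common partner. So the number of strings of length $r+h$ in $B_{1,\ell}$ is at least
\[
\sum_{\tau\text{ good}}2^{|\tau|}\lambda(2^\omega\times[\tau])\ -\ 2^{r+h-j_{s+1}}\theta_r .
\]
The subtracted term is at most $2^{-i}\theta_r$ times the size of the list. Each bad mark would add at most $L$ to the sum. Now add over the lists for $\ell$, divide by $2^\ell$, and average over $\ell$. Using $|B_{1,\ell}|\leq2c2^\ell$ and then \eqref{eq:equi}, we get
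\begin{align*}
2c&\geq\int w_i(y)\,d\lambda(x,y)-L(L+7)2^{-i}-L2^{-i}\\
&\geq\sum_{a\leq q}\mu(Z_a)-Lp_i-L(L+8)2^{-i}.
\end{align*}
Let $i\to\infty$.
\end{proof}

\begin{lemma}[Taming]\label{lem:tame}
For every string $\rho$ and Borel function $\psi:[\rho]\to2^\omega$ there is a test with the following property. Consider any position in which tests $0$ and $1$ and this test, under any index, have been played. Suppose $E\subseteq[\rho]$ is Borel, $\mu(E)\geq\eta>0$, and $(x,\psi(x))$ is valid for all $x\in E$. Then there are a compact nowhere dense $F\subseteq E$, and a compact $Z$ in the closure of $\psi(E)$, such that $\mu(Z)\geq\eta/(8c)$ and $F\times Z$ has a certificate.
\end{lemma}
\begin{proof}
Let $\nu$ be the image of $\mu$ on $[\rho]$ under $x\mapsto(x,\psi(x))$. Fix $i$, and write $N=N_i$ and $p=p_i$. For $n\in I_i$ define $\ell$ by $2^\ell=p2^n$. Then $\ell\in[N/4,2N)$, so no $\ell$ occurs twice. Let the $\ell$-th set of the test consist of $2^\ell$ strings $\tau_1,\tau_2,\ldots$ of length $n$, all choices being uniform and independent. The remaining sets are empty. Put
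\[
s(\sigma)=p2^{-n}+\sum_a\nu([\sigma]\times[\tau_a]),
\qquad
\phi_n(x,y)=\frac{|\{a:\tau_a\prec y\}|}{2^\ell\,s(x\uhr n)} .
\]
For each $\sigma\in2^n$, the $\nu$-integral of $\phi_n$ over $[\sigma]\times2^\omega$ is at most $2^{-\ell}$. So if the test has index $t$, and $V$ is any Borel set of pairs passing it, then
\begin{equation}\label{eq:pay}
\int_V\phi_n\,d\nu\leq2^{-\ell}|B_{t,\ell}|\leq c2^t .
\end{equation}

Fix a pair $(x,y)$ in an edge $e$ of level $n$. Conditional on $\tau_a\prec y$, the mean of $s(x\uhr n)$ is at most $\nu(e)+2p2^{-n}$. By Jensen's inequality,
\[
\mathbb E\,\phi_n(x,y)\geq\frac1{2^n\nu(e)+2p}.
\]
Also $\phi_n(x,y)\leq p^{-2}|\{a:\tau_a\prec y\}|$, so its variance is at most $2p^{-3}$. By independence, $N^{-1}\sum_{n\in I_i}\phi_n(x,y)$ has variance at most $3p^{-3}/N\leq1$. So we can fix the strings such that this function is within $1$ of its mean in $L^1(\nu)$. Doing so for every $i$ defines the test. By \eqref{eq:pay}, for all $i$ and all $V$ as above,
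\begin{equation}\label{eq:almost}
\frac1{N_i}\sum_{n\in I_i}\sum_{|e|=n}\frac{\nu(V\cap e)}{2^n\nu(e)+2p_i}\leq c2^t+1 .
\end{equation}

Now let $V$ be the graph of $\psi$ over $E$. Remove from $V$ every edge $e$ with $\nu(V\cap e)<(\eta/4)\nu(e)$. The maximal such edges are disjoint, so we lose $\nu$-measure at most $\eta/4$. Choose a compact nowhere dense $F\subseteq E$ with $\mu(F)\geq\eta/2$, over which nothing was removed. Let $\nu_F$ be the restriction of $\nu$ to $F\times2^\omega$. If $|e|=n\in I_i$ and $\nu_F(e)>0$, then
\[
\min\{2^{-n},\nu_F(e)/p_i\}\leq\frac{3\nu(e)}{2^n\nu(e)+2p_i}\leq\frac{12}\eta\cdot\frac{\nu(V\cap e)}{2^n\nu(e)+2p_i}.
\]
By \eqref{eq:almost}, $\nu_F$ is tame.

By Lemma \ref{lem:mass}, the second marginal of $\nu_F$ has a density $\kappa\leq c$, which we may take to vanish outside the closure of $\psi(E)$. As $\int\kappa\,d\mu\geq\eta/2$, the set $\{\kappa\geq\eta/4\}$ has measure at least $\eta/(4c)$. Let $Z$ be a compact subset of it with $\mu(Z)\geq\eta/(8c)$. The measure $\kappa(y)^{-1}\,d\nu_F(x,y)$ on $F\times Z$ is at most $(4/\eta)\nu_F$, and its second marginal is $\mu$ restricted to $Z$. It is the required certificate.
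\end{proof}

\noindent\textbf{Alice's strategy.}
We build a transfinite play. Bob answers every move by Lemma \ref{lem:safe}(2), and at limit stages we take unions, so Alice always moves from a safe position. She begins with tests $0$ and $1$. She deletes an open set by deleting a prefix-free set that generates it, at a cost equal to its measure. Let $a^*=\lceil4c/\varepsilon\rceil$.

A \emph{name} is a finite sequence of pairs $(\rho,m)$, where $\rho$ is a string and $m\in\omega$. Assign distinct indices $t(\gamma)\geq2$ to the nonempty names $\gamma$. During the play some names $\alpha$ of length at most $a^*$ become \emph{nodes}, and receive compact sets $F_\alpha,Z_\alpha$ with $F_\alpha$ nowhere dense. Initially the only node is the empty name, with $F_\emptyset=\emptyset$ and $Z_\emptyset=2^\omega$.

There is a \emph{requirement} $(\alpha,\rho)$ for each node $\alpha$ of length less than $a^*$ and each string $\rho$ such that $[\rho]$ is disjoint from all $F_\beta$ with $\beta\preceq\alpha$. Put $q_\rho=2c2^{|\rho|}$ and $\eta_\rho=q_\rho^{-2}$. Each node $\gamma$ created by the requirement will also receive an open set $O_\gamma\supseteq Z_\gamma$. The current \emph{region} of the requirement is the closed set
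\[
Z_\alpha\setminus\Bigl([D]\cup\bigcup\{O_\gamma:\gamma\text{ was created by }(\alpha,\rho)\}\Bigr).
\]
The requirement \emph{needs attention} if for every $x\in[\rho]$ there is $y$ in its region with $(x,y)$ valid. In that case let $\psi(x)$ be the leftmost such $y$. The function $\psi$ is Borel.

At each stage Alice picks a requirement $(\alpha,\rho)$ that needs attention. Say it has acted $m$ times before, and let $\gamma$ be $\alpha$ followed by $(\rho,m)$.

\smallskip
\emph{Case 1: $\psi$ agrees with each function previously tested by this requirement only on a set of measure less than $\eta_\rho$.}
She \emph{tests} $\psi$, by playing the test of Lemma \ref{lem:tame} for $\psi$ with index $t(\gamma)$.

\emph{Case 2: otherwise.}
Apply Lemma \ref{lem:tame} to a previously tested function and the set, of measure at least $\eta_\rho$, on which it agrees with $\psi$. This gives a compact nowhere dense $F_\gamma\subseteq[\rho]$, a compact subset $Z_\gamma$ of the region with $\mu(Z_\gamma)\geq\eta_\rho/(8c)$, and a certificate for $F_\gamma\times Z_\gamma$. She makes $\gamma$ a node, and chooses an open $O_\gamma\supseteq Z_\gamma$ with $\mu(O_\gamma\setminus Z_\gamma)\leq\varepsilon2^{-t(\gamma)}$. She deletes $O_\gamma\setminus Z_\gamma$ if $|\gamma|<a^*$, and all of $O_\gamma$ if $|\gamma|=a^*$.

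\begin{claim}\label{cl:legal}
Alice never exceeds her budget, and each requirement acts only finitely often.
\end{claim}
\begin{proof}
The sets $O_\gamma\setminus Z_\gamma$ cost at most $\varepsilon/2$ in total. Consider finitely many nodes $\gamma$ of length $a^*$, possibly including one whose deletion is about to be made. Their sets $Z_\gamma$ are pairwise disjoint, since each was chosen outside the part already deleted. For each $\gamma$, the $a^*$ sets $F_\beta$ with $\emptyset\neq\beta\preceq\gamma$ are pairwise disjoint, and $Z_\gamma\subseteq Z_\beta$. So the sets $F_\beta\times Z_\gamma$ are pairwise disjoint and have certificates. Lemma \ref{lem:volume} gives $a^*\sum_\gamma\mu(Z_\gamma)\leq2c$. Hence the sets $Z_\gamma$ with $|\gamma|=a^*$ also cost at most $\varepsilon/2$ in total.

Suppose $(\alpha,\rho)$ acts $q=q_\rho$ times in Case 1, testing $\psi_1,\ldots,\psi_q$. Their graphs all pass test $0$, and
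\[
\int_{[\rho]}|\{\psi_1(x),\ldots,\psi_q(x)\}|\,d\mu\geq q2^{-|\rho|}-\binom q2\eta_\rho>2c-\frac12>c .
\]
This contradicts Lemma \ref{lem:mass}. The requirement acts at most $8c/\eta_\rho$ times in Case 2, because the sets $Z_\gamma$ that it creates are pairwise disjoint.
\end{proof}

Each stage uses a new name, and there are only countably many names. So at some countable ordinal we reach a safe position in which no requirement needs attention. In this position consider, for each node $\alpha$, the closed set
\[
X_\alpha=\{x:(x,y)\text{ is valid for some }y\in Z_\alpha\}.
\]

\begin{claim}\label{cl:nowhere}
Every $X_\alpha$ is nowhere dense.
\end{claim}
\begin{proof}
We use downward induction on $|\alpha|$. If $|\alpha|=a^*$ then $Z_\alpha$ has been deleted, and $X_\alpha=\emptyset$.

Let $|\alpha|<a^*$, and suppose $X_\alpha$ has nonempty interior. The sets $F_\beta$ with $\beta\preceq\alpha$ are nowhere dense, so some $[\rho]\subseteq X_\alpha$ avoids them all. Then $(\alpha,\rho)$ is a requirement. It created finitely many nodes $\gamma$ by Claim \ref{cl:legal}, and each $X_\gamma$ is nowhere dense by induction.

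Let $x\in[\rho]\setminus\bigcup_\gamma X_\gamma$, and choose $y\in Z_\alpha$ with $(x,y)$ valid. For each $\gamma$ we have $y\notin Z_\gamma$, and $O_\gamma\setminus Z_\gamma$ has been deleted. So $y$ lies in the region of $(\alpha,\rho)$. The set of $x$ having a valid pair in that region is closed, and we have just seen that it is dense in $[\rho]$. Hence it contains $[\rho]$, and $(\alpha,\rho)$ needs attention. This is a contradiction.
\end{proof}

The final position is safe, so $[\sigma_0]\subseteq X_\emptyset$ by Lemma \ref{lem:safe}(1). This contradicts Claim \ref{cl:nowhere}, and proves Proposition \ref{pr:game}. \qed

\end{document}
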